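\documentclass[11pt]{article}
\usepackage[paper=a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,xspace}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{d_{\mathrm H}^{\,r}}
\newcommand{\pHam}{\textsc{Poly-$r$-Ham}\xspace}
\newcommand{\pMis}{\textsc{Poly-$r$-$k$-Mismatch}\xspace}
\newcommand{\pWild}{\textsc{Poly-$r$-$k$-Mismatch$^{\star}$}\xspace}
\newcommand{\sHam}{\textsc{Shift-Ham}\xspace}
\newcommand{\ssHam}{\textsc{ShiftScale-Ham}\xspace}
\newcommand{\tsum}{\textsc{3Sum}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}

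\title{Tight Bounds for Pattern Matching\\ under Polynomial Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pattern matching in which a polynomial of degree at most $r$, chosen afresh at each alignment, is applied to the pattern before mismatches are counted. Butman et al.\ introduced this class of problems. They gave $k$-mismatch algorithms for additive shifts, and lower bounds for shifts and linear maps based on the \tsum hypothesis, which has since been refuted. We determine the exponent of the running time for every fixed degree $r\geq1$ and every mismatch threshold, conditional on the hardness of CNF-SAT with clauses of unbounded width.

For a text of length $n$, a pattern of length $m$ and any $k<m$, we give a randomised algorithm that finds all normalised Hamming distances up to $k$ in $\Ot(n+nk^{r+1}/(m-k))$ time. When wildcards may occur in both strings we achieve $\Ot(nk^{r+1})$ time, and this includes shifts as the case $r=0$. We show that neither bound can be improved by a factor $m^{\epsilon}$, whatever the polynomial relation between $n$, $m$, $k$ and $m-k$. In particular, computing all distances requires $nm^{1-o(1)}$ time under shifts and $nm^{2-o(1)}$ time under linear maps. The main algorithmic tool is a structure theorem for texts that have many windows close to a low-dimensional linear space.
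\end{abstract}

\section{Introduction}

In numerical data an occurrence of a pattern is often a distorted copy of it. A melody may be transposed, and an image may be recorded with a different brightness, contrast or sensor response. The distortion is unknown and may differ between occurrences, and some values may be corrupted altogether. Butman et al.~\cite{BCC} modelled this by allowing a polynomial transformation of the pattern at each alignment and minimising the remaining distance.

For the $L_2$ distance they obtained near-linear time for every fixed degree. The Hamming distance, which tolerates corrupted values, proved harder to understand. Their algorithms for it handle shifts only, and their lower bounds stop at degree one. They asked whether higher degrees are hard, how the complexity depends on the number of mismatches allowed, and whether wildcards can be accommodated. Moreover, their lower bounds are reductions from \tsum. Now that Alman and Vassilevska Williams~\cite{AV} have solved \tsum in truly subquadratic time, these reductions no longer exclude an $O(nm^{1-\epsilon})$ time algorithm.

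We answer all three questions for every fixed degree $r\geq1$, with matching upper and conditional lower bounds. For shifts we do the same for the unbounded problem and for the problem with wildcards.

\subsection{Problems and our results}

The input is a text $T$ of length $n$ and a pattern $P$ of length $m\leq n$, both over the integers. Write $T_i=T[i\ldots i+m-1]$, and let $f(P)$ be the string obtained by applying $f$ to each symbol of $P$. For a fixed integer $r\geq0$ let
\[
 \F_r=\{\,x+g(x) : g\in\mathbb{Q}[x],\ \deg g\leq r\,\}.
\]
Thus $\F_0$ consists of the shifts $x+\alpha$, and for $r\geq1$ the class $\F_r$ consists of all polynomials of degree at most $r$. Each problem asks for one value per alignment $i\in\{0,\ldots,n-m\}$.

\begin{problem}[\pHam]
Output $\dH(i)=\min_{f\in\F_r}\ham(f(P),T_i)$.
\end{problem}

The cases $r=0$ and $r=1$ are the problems \sHam and \ssHam of~\cite{BCC}.

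\begin{problem}[\pMis]
Given $k<m$, output $\min(\dH(i),k+1)$.
\end{problem}

\begin{problem}[\pWild]
As \pMis, but both strings may contain the wildcard $\star$. A position at which either string has a wildcard is never a mismatch.
\end{problem}

Our main result is that for every $r\geq1$ and every $k<m$, \pMis can be solved in
\[
 \Ot\Big(n+\frac{n\,k^{r+1}}{m-k}\Big)
\]
time (Theorem~\ref{thm:main}), and that this is conditionally optimal throughout the range of $k$ (Theorem~\ref{thm:lower}). So the problem takes near-linear time up to $k=m^{1/(r+1)}$ and no further. The cost rises to $nm^r$ at $k=m/2$, and then to $nm^{r+1}$ as $k$ approaches $m$. With wildcards the answer is $nk^{r+1}$ (Theorems~\ref{thm:wild} and~\ref{thm:lower}).

The last column of the following table gives both the upper bound, up to logarithmic factors, and the conditional lower bound, up to a factor $m^{o(1)}$.

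\begin{center}\small
\begin{tabular}{lll}
\hline
Problem & Previously & Complexity\\
\hline
\sHam & $O(nm\log m)$ \cite{MNU}; \tsum-hard \cite{BCC} & $nm$\\
\pHam, $r\geq1$ & exhaustive search; \tsum-hard if $r=1$ \cite{BCC} & $nm^{r+1}$\\
\pMis, $r\geq1$ & $\Ot(n)$ for $k=0$ \cite{BCC} & $n+nk^{r+1}/(m-k)$\\
\pWild, $r\geq0$ & $\Ot(n)$ for $k=0$ \cite{BCC} & $nk^{r+1}$ \ ($k\geq1$)\\
\hline
\end{tabular}
\end{center}

The lower bounds assume that exhaustive search is essentially optimal for CNF-SAT with clauses of \emph{unbounded} width (Hypothesis~\ref{hyp}). We avoid bounded-width assumptions, since the Exponential Time Hypothesis is also reported to have fallen (see~\cite{MIT}).

The obstacle to a fast algorithm is that the usual tool, periodicity, is not available. Two overlapping occurrences may use different polynomials, and for $r\geq2$ one cannot be converted into the other. We use instead that all transformed patterns lie in a linear space of dimension at most $r+1$. Theorem~\ref{thm:structure} shows that if many nearby windows are within distance $k$ of such a space, then changing $O(k)$ text symbols makes all but $O(k)$ of these windows satisfy \emph{exactly} the linear relations that hold between their approximations. This theorem holds over any field and does not involve polynomials.

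\subsection{Related work}

Without transformations, the $k$-mismatch problem was solved in $O(nk)$ time by Landau and Vishkin~\cite{LV}. This was improved to $\Ot(n\sqrt k)$ in~\cite{ALP}, to $\Ot(n+nk^2/m)$ in~\cite{CFP} and to $\Ot(n+nk/\sqrt m)$ in~\cite{GU}; see also~\cite{CGK}. Very recently the $n^{3/2}$ bound for computing all Hamming distances was broken~\cite{TPH}. Our results imply that, conditionally, allowing linear maps makes the problem polynomially harder once $k$ is polynomially larger than $\sqrt m$.

For shifts, Butman et al.~\cite{BCC} gave an $O(nk\log k)$ time algorithm, and an $\Ot(n\sqrt k)$ time algorithm for the decision version when $k<\sqrt{m/6}$. Both compare differences of symbols, which cancel a shift. We know of no earlier algorithm for $r\geq1$ that exploits a bound $k\geq1$.

The closest precedent for Theorem~\ref{thm:structure} is the result of Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW}, which sharpens~\cite{BKW}: a pattern has $O(k)$ occurrences with $k$ mismatches in a text of comparable length, or it is close to a periodic string. Up to constants, this dichotomy is the one-dimensional case of our theorem. Our proof adapts the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR}. We also use Karp--Rabin fingerprints~\cite{KR}, distance estimation by subsampling as in~\cite{CGK}, and the method of Clifford, Efremenko, Porat and Rothschild~\cite{CEPR} for isolating mismatches in the presence of wildcards.

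In the lower bound, the encoding of an assignment by residues modulo primes goes back to Stockmeyer and Meyer~\cite{SM}, and the width reduction is Schuler's~\cite{Sch}. Recent reductions relate arithmetic progression detection to hyperclique detection~\cite{DFG} and to finding collinear points~\cite{DPS}. The latter is essentially \ssHam at a single alignment.

\subsection{Basic notation}

We write $[s]=\{0,\ldots,s-1\}$, and $\ham(X,Y)$ for the number of positions at which $X$ and $Y$ differ. Strings are indexed from zero and are added and scaled as vectors. Logarithms are to base two.

We use the word RAM with $O(\log n)$-bit words, and input values have absolute value $n^{O(1)}$. The degree $r$ is constant. Every rational number used by our algorithms has $O(\log n)$ bits, so arithmetic is exact. The notation $\Ot$ hides factors polylogarithmic in $n$. \emph{With high probability} means with probability at least $1-n^{-c}$ for any chosen constant $c$. The cross-correlation $\sum_jA[j]B[i+j]$ of two integer strings of length at most $n$ can be computed for all $i$ in $\Ot(n)$ time by the FFT.

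An alignment $i$ is an \emph{occurrence} if $\dH(i)\leq k$, and a polynomial attaining $\dH(i)$ is \emph{optimal} at $i$. In the algorithms we assume $k\geq1$, as the case $k=0$ follows from $k=1$.

\subsection{Organisation}

Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:upper} proves the structure theorem and gives the main algorithm. Section~\ref{sec:wild} treats wildcards, and Section~\ref{sec:disc} lists what remains open.

\section{Lower bounds for Hamming distance}\label{sec:lower}

\subsection{CNF-SAT reductions}

\begin{hypothesis}\label{hyp}
There is no $\epsilon>0$ for which a randomised algorithm decides, in $O(2^{(1-\epsilon)N})$ time, the satisfiability of CNF formulas with $N$ variables and at most $2^{\sqrt N}$ clauses of arbitrary width.
\end{hypothesis}

This follows from the usual conjecture for formulas with polynomially many clauses. Call a formula \emph{narrow} if it has at most $2^{\sqrt N}$ clauses, each with at most $w=\lceil N^{2/3}\rceil$ literals.

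\begin{lemma}[Schuler~\cite{Sch}]\label{lem:narrow}
A formula as in Hypothesis~\ref{hyp} can be transformed in $2^{o(N)}$ time into $2^{o(N)}$ narrow formulas on $N$ variables, at least one of which is satisfiable if and only if the original is.
\end{lemma}
\begin{proof}
Remove tautological clauses and repeated literals. While some clause has more than $w$ literals, choose $w$ of them and branch: either shorten the clause to these literals, or set them all to false and simplify. A path in the branching tree has at most $2^{\sqrt N}$ steps of the first kind and $N/w$ of the second. Hence there are $2^{O(N^{5/6})}$ paths.
\end{proof}

\subsection{Hardness of \pMis}

We store a truth assignment in $r+2$ integers, namely the alignment and $r+1$ values of the polynomial. Each clause is tested by one pattern symbol, which yields a match exactly when the clause is satisfied.

\begin{lemma}\label{lem:reduction}
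Fix $r\geq0$. There is an integer function $\eta=\eta(N)=o(N)$ such that the following holds for all large $N$. Let $\varphi$ be a narrow formula on $N$ variables, and suppose that
\[
 n\geq2m,\qquad 2^\eta\leq k\leq m-2^\eta,\qquad \frac{nk^{r+1}}{m-k}\geq2^{N+\eta}.
\]
In $n2^{o(N)}$ time we can construct a pattern of length $m$, a text of length $n$, both with values in $[-2m,m^2]$, and a set of designated alignments, such that $\varphi$ is satisfiable if and only if some designated alignment is an occurrence.
\end{lemma}
\begin{proof}
\textbf{Parameters.} Let $\varphi$ have $M\geq2$ clauses. Put $b=\lceil2\log N\rceil$ and split the variables into $\ell=\lceil N/b\rceil$ blocks of size at most $b$. Give each block its own prime $p$ with $2^b<p<2^{b+1}$. For large $N$ there are enough such primes, and they exceed $r$. A residue in $[p]$ assigns its low-order bits to the block, and every assignment to the block arises in this way. Let
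\[
 t=m-k,\quad G=r+1+M,\quad Q=2^{(b+1)w},\quad A=(r+3)Q(GQ)^r,\quad
 R=\Big\lfloor\frac{k}{4GA}\Big\rfloor,\quad U=AR.
\]
The numbers $G$, $Q$ and $A$ are $2^{o(N)}$. For a suitable $\eta$ we therefore have $t>G$, $R\geq1$ and $R\geq k2^{-o(N)}$. Also $4GU\leq k$. Define
\[
 R_*=R\lfloor n/2m\rfloor,\qquad R_0=\max(1,\lfloor R/t\rfloor),\qquad R_1=\cdots=R_r=R.
\]
Since $\max(1,k/t)\geq m/2t$, we have $R_*R_0R_1\cdots R_r\geq2^{-o(N)}nk^{r+1}/t$. For a suitable $\eta$ this is at least $2^{(\ell+r+2)(b+1)}=2^{N+o(N)}$. We can thus divide the primes into classes $s\in\{*,0,\ldots,r\}$, with at most $\lfloor\log R_s/(b+1)\rfloor$ primes in class $s$. The product of the primes in class $s$ is then at most $R_s$.

Let $z$ be an integer and let $h$ be a polynomial of degree at most $r$ that is integer-valued on $\mathbb Z$. The pair $(z,h)$ \emph{encodes} the assignment given by the residues $-z\bmod p$ for $p$ in class $*$, and $(h(s)-z)\bmod p$ for $p$ in class $s\in\{0,\ldots,r\}$. By the Chinese remainder theorem, every assignment is encoded by a pair with $z\in[R_*]$ and $h(s)\in[R_s]$ for all $s$: choose $z$ first, then the $h(s)$, and interpolate. Here we use that a polynomial of degree at most $r$ with integer values at $r+1$ consecutive integers is integer-valued.

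\medskip\noindent\textbf{Gadgets.} Each gadget $g\in\{1,\ldots,G\}$ has positive integers $v_g,\lambda_g,q_g$ and \emph{accepts} certain integers. For $g\leq r+1$, let $v_g=g$ and $\lambda_g=q_g=1$, and let $g$ accept every integer. The other gadgets correspond to the clauses. For these:
\begin{itemize}
\item $q_g\leq Q$ is the product of the primes whose blocks meet the clause;
\item $\lambda_g\leq q_g$ is $0$ modulo the prime factors of $q_g$ in class $*$, and $1$ modulo the others;
\item $v_g$ is the least integer above $v_{g-1}$ that is congruent to $s$ modulo every prime factor of $q_g$ in class $s$, for $s=0,\ldots,r$;
\item $g$ accepts $e$ if the residues of $e$ modulo the prime factors of $q_g$ satisfy the clause.
\end{itemize}
The $v_g$ are distinct and at most $GQ$. If $h$ is integer-valued then $r!\,h$ has integer coefficients, so $h(v_g)\equiv h(s)$ modulo each prime factor of $q_g$ in class $s$. For a clause gadget it follows that
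\begin{equation}\label{eq:accept}
 g\text{ accepts }\lambda_gh(v_g)-z\iff\text{the assignment encoded by $(z,h)$ satisfies the clause.}
\end{equation}

\noindent\textbf{Strings.} Let $\Gamma=10U$ and $u_g=(3g-2)U$. Set $P[u_g+e]=\Gamma v_g$ whenever $|e|\leq U$ and $g$ accepts $e$. All other symbols of $P$ are zero.

The text consists of segments $\kappa\in[\lfloor n/2m\rfloor]$ of length $2m$, padded at the end to length $n$. In segment $\kappa$, let $o_g=\kappa R\bmod q_g$. For $-U\leq x<2U$, position $u_g+x$ of the segment holds $\Gamma v_g+y_g(x)$, where
\[
 y_g(x)=\begin{cases}2(x+o_g)/\lambda_g,&\text{if $\lambda_g$ divides $x+o_g$,}\\ 2(x+o_g)+1,&\text{otherwise.}\end{cases}
\]
This fills the first $3GU$ positions. Next comes the \emph{anchor}, made of $t-G$ copies of each of $0,2,\ldots,2(R_0-1)$. It lies within the first $m$ positions, because $3GU+\max(t,R)\leq m$. Every remaining position $x$ holds $-1-x$.

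Each $y_g$ is injective and $|y_g|<5U$. Hence every value outside the anchor occurs only once in its segment, and no value occurs there more than $t-G$ times. As $\Gamma\leq k$ and $GQ+1\leq k$, all values lie in $[-2m,m^2]$. The construction takes $n2^{o(N)}$ time.

The designated alignments are $2m\kappa+z'$ for $z'\in[R]$. They correspond bijectively to the integers $z=\kappa R+z'\in[R_*]$. At such an alignment the window lies inside segment $\kappa$, the whole anchor faces zeros of $P$, and pattern position $u_g+e$, for $|e|\leq U$, faces the value $\Gamma v_g+y_g(e+z')$.

The formula $h(v)=(f(\Gamma v)-\Gamma v)/2$ gives a bijection between $f\in\F_r$ and polynomials $h$ of degree at most $r$. If $h(v_g)$ is an integer, then a symbol $\Gamma v_g$ at position $u_g+e$ is matched under $f$ exactly when
\begin{equation}\label{eq:e}
 e=\lambda_gh(v_g)-z'-o_g.
\end{equation}
The right-hand side is congruent to $\lambda_gh(v_g)-z$ modulo $q_g$.

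\medskip\noindent\textbf{Correctness.} Suppose that $\varphi$ is satisfiable, and encode a satisfying assignment with $z\in[R_*]$ and $h(s)\in[R_s]$. Lagrange interpolation gives $|h(v_g)|\leq(r+1)R(GQ)^r$, so the number $e$ in~\eqref{eq:e} has $|e|\leq U$. It is accepted, by~\eqref{eq:accept}, and so every gadget supplies a match. The value $f(0)=2h(0)$ supplies $t-G$ further matches in the anchor. With $t$ matches, the alignment is an occurrence.

Conversely, suppose that some $f$ has at least $t$ matches at a designated alignment. The zeros of $P$ supply at most $t-G$ of them, and each symbol $\Gamma v_g$ supplies at most one. So every gadget supplies a match. The functions $y_1,\ldots,y_{r+1}$ take only even values, so $h(1),\ldots,h(r+1)$ are integers and $h$ is integer-valued. Now~\eqref{eq:e} and~\eqref{eq:accept} show that the assignment encoded by $(z,h)$ satisfies every clause.
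\end{proof}

A \emph{regime} is a pair of functions $n=n(m)\geq2m$ and $1\leq k=k(m)<m$, computable in time polylogarithmic in $m$, such that $n=m^{a+o(1)}$, $k=m^{\beta+o(1)}$ and $m-k=m^{\gamma+o(1)}$ for some constants $a,\beta,\gamma$.

\begin{theorem}\label{thm:lower}
Assume Hypothesis~\ref{hyp}, and fix $r\geq0$, $\epsilon>0$ and a regime. On the instances of this regime, no randomised algorithm solves
\begin{enumerate}
\item[(i)] \pMis in $O\big(m^{-\epsilon}(n+nk^{r+1}/(m-k))\big)$ time, or
\item[(ii)] \pWild in $O(m^{-\epsilon}nk^{r+1})$ time.
\end{enumerate}
In particular, \pHam has no $O(nm^{r+1-\epsilon})$ time algorithm.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists. Let $E=a+(r+1)\beta-\gamma$ in case (i), and $E=a+(r+1)\beta$ in case (ii). If $E\leq a$, the running time is $o(n)$, which is less than the size of the output. So $E>a$, and hence $\beta>0$.

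Given a narrow formula on $N$ variables, take $m=\lceil2^{(1+\zeta)N/E}\rceil$ for a small constant $\zeta>0$, and let $k'=\min(k,m-2^\eta)$. Since $2^\eta=m^{o(1)}$, we have $k'=m^{\beta+o(1)}$ and $m-k'=m^{\gamma+o(1)}$.

In case (i), apply Lemma~\ref{lem:reduction} to $(n,m,k')$. In case (ii), apply it to $(n',m',k')$, where $m'=k'+2^\eta$ and $n'=n-(m-m')$. Then append $m-m'$ wildcards to the pattern and $m-m'$ zeros to the text. Note that $n'\geq\max(2m',n/2)$. In both cases the ratio in the last condition of the lemma is $m^{E+o(1)}=2^{(1+\zeta+o(1))N}$, so the lemma applies for large $N$.

As $k'\leq k$, the output of the algorithm reveals which alignments have distance at most $k'$. We have therefore decided the formula in time $m^{\max(a,E-\epsilon)+o(1)}$. For small enough $\zeta$ this is $O(2^{(1-\epsilon')N})$ with $\epsilon'>0$. We reduce the error probability by repetition and apply Lemma~\ref{lem:narrow}, contradicting Hypothesis~\ref{hyp}. The last assertion is case (i) with $k=m-1$.
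\end{proof}

When $\gamma>0$ we have $k'=k$ for large $m$. The bounds then hold even for deciding, at each alignment, whether it is an occurrence.

\section{Normalised $k$-mismatch under polynomial transformations}\label{sec:upper}

We view alignment $i$ as the multiset of points $(P[j],T[i+j])$, through as many of which as possible we want to pass a polynomial. In this section the algorithms are for $r\geq1$.

\subsection{The unbounded case and large $k$}

\begin{lemma}\label{lem:fit}
Fix $\rho\geq0$. We can maintain a set of at most $s$ points with non-negative integer weights, together with a polynomial of degree at most $\rho$ whose graph carries the largest total weight, and this weight. Inserting a point or changing a weight takes $\Ot(s^\rho)$ time. Operations can be undone in reverse order at the same cost.
\end{lemma}
\begin{proof}
Begin with $\rho+1$ points of weight zero with distinct first coordinates. Store each polynomial of degree at most $\rho$ that passes through at least $\rho+1$ current points, with its weight. Keep them in two balanced trees, ordered by coefficients and by weight. Some stored polynomial is best: if a polynomial passes through fewer points, we can extend these points by initial ones and interpolate without losing weight.

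An operation on a point $z$ affects only polynomials through $z$. We list them by interpolating through $z$ and every $\rho$ other points, all with distinct first coordinates, and removing duplicates. For a change of weight, update each listed polynomial. A new point is first inserted with weight zero. A listed polynomial that was not already stored then passes through only the $\rho+1$ points that define it, so its weight is known. A log of the changes permits undoing.
\end{proof}

Suppose that $h\leq r$ points with distinct first coordinates $x_1,\ldots,x_h$ are prescribed. Let $f_0$ be their interpolant of degree less than $h$, with $f_0=0$ if $h=0$, and let $W(x)=\prod_s(x-x_s)$. The polynomials of degree at most $r$ through these points are $f_0+Wg$ with $\deg g\leq r-h$. If $W(x)\neq0$, then $f_0+Wg$ passes through $(x,y)$ exactly when $g$ passes through
\begin{equation}\label{eq:sub}
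 \big(x,\ (y-f_0(x))/W(x)\big).
\end{equation}
If $W(x)=0$, the choice of $g$ is irrelevant. Inserting the points~\eqref{eq:sub} one by one gives the following, which also holds for $r=0$.

\begin{corollary}\label{cor:fit}
Among the polynomials of degree at most $r$ through $h\leq r$ prescribed points, one that passes through the most points of a multiset of size $s$ can be found in $\Ot(s^{r-h+1})$ time.
\end{corollary}

\begin{lemma}\label{lem:large}
\pMis can be solved with high probability in $\Ot(nm^{r+1}/(m-k))$ time.
\end{lemma}
\begin{proof}
At each alignment, sample $O(\frac{m}{m-k}\log n)$ positions. For each, find the best polynomial through its point in $\Ot(m^r)$ time. At an occurrence, an optimal polynomial matches at least $m-k$ positions, and with high probability one of them is sampled.
\end{proof}

This is the bound we want when $k=\Omega(m)$. For smaller $k$ we must spend only $\Ot(m+k^{r+1})$ time on $\Theta(m)$ alignments together.

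\subsection{The structure of approximate matches}

\begin{theorem}\label{thm:structure}
Let $V$ be a linear space of dimension at most $d$, consisting of strings of length $m$ over a field. Let $\Delta\leq m/4$ and $K\geq1$ be integers, and let $X\subseteq\{0,\ldots,\Delta\}$ be a set of alignments. Suppose that for each $i\in X$ we have $c_i\in V$ with $\ham(T_i,c_i)\leq K$. Let $X^\circ$ be $X$ without its $10(d+1)^5K$ smallest and $10(d+1)^5K$ largest elements. Then there is a string $T^*$ with $\ham(T,T^*)\leq4(d+1)K$, and a linear map $\Phi$, such that
\[
 T^*_i=\Phi(c_i)\qquad\text{for all }i\in X^\circ.
\]
For fixed $d$ and over $\mathbb Q$, given the $c_i$ as $O(\log n)$-bit coordinate vectors, the part of $T^*$ covered by these windows can be computed with high probability in $\Ot(m)$ time.
\end{theorem}
\begin{proof}
Assume that $X^\circ$ is non-empty, and let $\ell$ and $u$ be its least and greatest elements. A \emph{relation} is an identity $\sum_s\lambda_sc_{i_s}=0$ with at most $d+1$ terms. Its \emph{residual}
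\[
 \mathcal R(y)=\sum_s\lambda_sT[i_s+y],\qquad y\in[m],
\]
is non-zero for at most $(d+1)K$ values of $y$. We use relations among the discarded alignments to predict each text symbol from other symbols, and let $T^*$ be the majority prediction.

\medskip\noindent\textbf{Rules.} Split the discarded small elements of $X$ into consecutive blocks $Z_0<\cdots<Z_d$ of size $L=10(d+1)^4K$. Choose $i_t\in Z_t$ uniformly and independently. The strings $c_{i_0},\ldots,c_{i_d}$ satisfy a non-trivial relation; fix one for each possible tuple. Solving for the first term with non-zero coefficient gives $c_{i_s}=\sum_{t>s}\mu_tc_{i_t}$. The resulting \emph{forward rule} $\sigma$ has \emph{offsets} $\delta_t=i_t-i_s\in[1,\Delta]$ and makes the prediction
\[
 \sigma(x)=\sum_{t>s}\mu_tT[x+\delta_t].
\]
An empty sum is zero. By the bound on residuals, $\sigma(x)=T[x]$ for all but $(d+1)K$ positions $x\in[i_s,i_s+m)$. This interval contains $[\ell,m)$, which we call the \emph{domain} of the forward rules.

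\emph{Backward rules} are defined symmetrically, using the discarded large elements and solving for the last term. They have offsets in $[-\Delta,-1]$ and domain $[\Delta,u+m)$.

Every offset is one of the $\binom{d+1}{2}$ differences between the chosen alignments, up to sign. Each difference takes any given value with probability at most $1/L$. So for a random rule of either direction, any fixed $x$, and any fixed set $Y$ of at most $(d+1)K$ integers,
\begin{equation}\label{eq:spread}
 \Pr[\,x+\delta_t\in Y\text{ for some }t\,]\leq\binom{d+1}{2}\frac{(d+1)K}{L}\leq\theta,
 \qquad\text{where }\theta=\frac1{20(d+1)}.
\end{equation}

\noindent\textbf{Predictions agree.} We \emph{permit} forward rules at positions $x\in[\ell,m-\Delta)$ and backward rules at positions $x\in[2\Delta,u+m)$. These two intervals cover $[\ell,u+m)$.

Let $\sigma$ and $\sigma'$ be independent random rules whose directions are permitted at $x$. Then every position $x+\delta_t$ read by $\sigma$ lies in the domain of $\sigma'$, and vice versa. This is immediate if the directions are equal. If they differ then $x\in[2\Delta,m-\Delta)$, so all positions read lie in $[\Delta,m)$, which is contained in both domains.

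Apply~\eqref{eq:spread} to each rule, conditioning on the other and taking $Y$ to be the set of errors of the other in its domain. With probability at least $1-2\theta$, each rule predicts correctly all the symbols that the other reads. In that event
\[
 \sigma(x)=\sum_t\sum_{t'}\mu_t\mu'_{t'}\,T[x+\delta_t+\delta'_{t'}]=\sigma'(x).
\]
By averaging, each direction permitted at $x$ predicts one particular value with probability at least $1-2\theta$. If both are permitted, the two values coincide, because $(1-2\theta)^2>2\theta$. Define $T^*[x]$ to be this value, and let $T^*=T$ outside $[\ell,u+m)$. A majority vote among $O(\log n)$ random rules in each direction computes $T^*$.

\medskip\noindent\textbf{Few symbols change.} If $T^*[x]\neq T[x]$, then a random rule of a permitted direction errs at $x$ with probability at least $1/2$. Each rule errs at no more than $(d+1)K$ positions of its domain. Each direction therefore accounts for at most $2(d+1)K$ changes.

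\medskip\noindent\textbf{Relations become exact.} Take a relation $\sum_s\lambda_sc_{i_s}=0$ with all $i_s\in X^\circ$, and let $y\in[m]$. Draw a forward rule $\sigma$ if $y<m/2$, and a backward rule otherwise. Since $\Delta\leq m/4$, the rule is permitted at every position $i_s+y$, and every $y+\delta_t$ lies in $[m]$. With probability at least $1-2(d+1)\theta-\theta>0$, we have both $\sigma(i_s+y)=T^*[i_s+y]$ for all $s$ and, by~\eqref{eq:spread}, $\mathcal R(y+\delta_t)=0$ for all $t$. For such a rule,
\[
 \sum_s\lambda_sT^*[i_s+y]=\sum_s\lambda_s\sum_t\mu_tT[i_s+y+\delta_t]=\sum_t\mu_t\mathcal R(y+\delta_t)=0.
\]
Thus $\sum_s\lambda_sT^*_{i_s}=0$.

Finally, choose a basis for the span of $\{c_i:i\in X^\circ\}$ from among these strings, and let $\Phi$ map each basis element $c_i$ to $T^*_i$. The expansion of any other $c_i$ in this basis is a relation with at most $d+1$ terms, so $\Phi(c_i)=T^*_i$ for it too.
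\end{proof}

To recover the classical dichotomy, take $d=1$ and $c_i=P$. All windows $T_i^*$ with $i\in X^\circ$ are then the same string. If $|X|$ exceeds a large constant multiple of $K$, two of them start $O(m/K)$ positions apart. So $P$ is within distance $9K$ of a string with period $O(m/K)$.

\subsection{Finding candidates}

For the next three lemmas assume that $k\leq m/(8(r+1)^2)$ and that all alignments lie in $\{0,\ldots,\lfloor m/4\rfloor\}$. In particular, $T$ has length at most $5m/4$.

Let $\tau=4(r+1)k$. A value is \emph{heavy} if it occurs at least $\tau$ times in $P$. Make each heavy value a \emph{group} by itself. Pack the other values greedily into groups, closing a group as soon as its values cover at least $\tau$ positions, and ignore the unfinished group. There are two cases.
\begin{itemize}
\item $P$ is \emph{rich} if at least $r+1$ groups are formed. We keep $h=r+1$ of them and set $S=\emptyset$.
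\item Otherwise $P$ is \emph{poor}. We keep only the groups of heavy values, let $h\leq r$ be their number, and let $S$ be the set of positions with non-heavy values. Each packed group covers fewer than $2\tau$ positions, so $|S|<2(r+1)\tau\leq m$. Hence $h\geq1$.
\end{itemize}

\begin{lemma}\label{lem:cand}
In $\Ot(m)$ time we can find a set $X$ of alignments, and a polynomial $f_i$ of degree less than $h$ for each $i\in X$, such that with high probability:
\begin{enumerate}
\item[(i)] $\ham(f_i(P),T_i)\leq K$ for all $i\in X$, where $K=48(r+1)\tau=O(k)$;
\item[(ii)] every occurrence $i$ is in $X$, and $f_i$ is optimal at $i$ if $P$ is rich, while $f_i$ agrees with an optimal polynomial on the heavy values if $P$ is poor;
\item[(iii)] if $P$ is poor, there are only $O(1)$ distinct polynomials $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each alignment $i$, pick a uniformly random position from each of the $h$ groups and interpolate through the resulting points. Repeat this $O(\log n)$ times and let $f_i$ be the most frequent result. Suppose that $i$ is an occurrence and $f$ is optimal at $i$. In one trial all $h$ positions are matched by $f$ with probability at least $1-hk/\tau\geq3/4$. The result is then $f$ in the rich case, and the interpolant of $f$ on the heavy values in the poor case. So with high probability $f_i$ is as in (ii), and $\ham(f_i(P),T_i)\leq k+|S|\leq K/16$.

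To enforce (i), choose independent weights $w_j$, each uniform in $\{1,2,3,4\}$ with probability $4/K$ and zero otherwise. The sums
\[
 \sum_jw_j\big(T[i+j]-f_i(P[j])\big)
\]
are obtained for all $i$ from one cross-correlation and the moments $\sum_jw_jP[j]^s$, $s\leq r$. With at most $K/16$ mismatches, the sum vanishes with probability at least $3/4$. With more than $K$ mismatches, it vanishes with probability at most $e^{-4}+1/4<1/3$. Let $X$ consist of the alignments whose sum vanishes in a majority of $O(\log n)$ repetitions.

Now let $P$ be poor and $X$ non-empty. The first and last windows of $X$ cover a substring $T'$ that contains every window of $X$. By (i), all but $2(K+|S|)=O(k)$ positions of $T'$ hold one of at most $2h$ values. So only $O(1)$ values occur $k$ or more times in $T'$. At an occurrence $i$, for every heavy $v$, the value $f_i(v)$ occurs at least $\tau-k\geq k$ times in $T'$. We may therefore discard each $i$ for which some $f_i(v)$ occurs fewer than $k$ times. Since $f_i$ is determined by its values at the $h$ heavy values, (iii) follows.
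\end{proof}

\subsection{Counting mismatches}

There may be $\Theta(m)$ candidates, so we cannot afford to list the mismatches of each.

\begin{lemma}\label{lem:count}
The values $\ham(f_i(P),T_i)$ for all $i\in X$ can be computed with high probability in $\Ot(m+k^{r+1})$ time.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:structure} with $d=r+1$ and $c_i=f_i(P)$. The space $V=\{f(P):f\in\F_r\}$ has explicit coordinates, namely the entries at a maximal set of at most $r+1$ positions with distinct pattern values.

We treat the $O(k)$ alignments of $X\setminus X^\circ$ individually. Choose a sufficiently large prime $q=n^{O(1)}$ and a random residue $\xi$. Compute the prefix sums of $\xi^xT[x]$ and of $\xi^jP[j]^s$, $s\leq r$, modulo $q$. After clearing the denominators of $f_i$, these give
\[
 \sum_{j\in J}\xi^{i+j}\big(T[i+j]-f_i(P[j])\big)\bmod q
\]
in constant time for any interval $J$. If $J$ contains a mismatch, this is a non-zero polynomial in $\xi$ of degree less than $2m$, so with high probability it does not vanish. Repeated halving of the intervals with non-zero sum lists the mismatches in $\Ot(k)$ time. The total is $\Ot(m+k^2)$.

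For $X^\circ$, choose a basis $c_{i_1},\ldots,c_{i_e}$ with $i_s\in X^\circ$ and $e\leq r+1$, and write $c_i=\sum_s\lambda_{i,s}c_{i_s}$. Compute the strings $D_s=T^*_{i_s}-c_{i_s}$, each of which has $O(k)$ non-zero entries. The theorem gives, for all $i\in X^\circ$ and $j\in[m]$,
\begin{equation}\label{eq:decomp}
 T[i+j]-c_i[j]=(T-T^*)[i+j]+\sum_s\lambda_{i,s}D_s[j].
\end{equation}
Let $H$ be the support of $T-T^*$ and let $B$ be the union of the supports of the $D_s$. Both have size $O(k)$. For each $i$ we count the positions $j$ at which the first term of~\eqref{eq:decomp} is non-zero, and add the number at which the second term is non-zero. This counts the mismatches correctly except at positions $j\in B$ with $i+j\in H$. Over all alignments there are at most $|B||H|=O(k^2)$ such pairs $(i,j)$. We enumerate them and correct each contribution directly.

The first count is $|H\cap[i,i+m)|$ and comes from prefix sums. For the second, scale each vector $\lambda_i=(\lambda_{i,s})_s$ and each vector $b_j=(D_s[j])_s$ to have integer entries. We need the number of $j\in B$ with $\langle\lambda_i,b_j\rangle=0$.

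Choose $p$ uniformly from the first $Ck\log n$ primes, for a large constant $C$, so that $p=\Ot(k)$. For every $\lambda\in\mathbb F_p^e$, tabulate the number of $j\in B$ with $\langle\lambda,b_j\rangle\equiv0\pmod p$. Each $b_j\not\equiv0$ contributes to $p^{e-1}$ entries, and the remaining $b_j$ are counted separately. The table thus takes $\Ot(p^e+kp^{e-1})=\Ot(k^{r+1})$ time to build.

The entry for $\lambda_i$ is never too small. It is exact unless $p$ divides one of $O(k)$ non-zero integers, each with $O(\log n)$ prime factors, and this has probability at most $1/2$. The minimum over $O(\log n)$ independent primes is therefore exact for all $i$ with high probability.
\end{proof}

For a rich pattern this completes the computation. For a poor pattern we must still optimise the polynomial on the positions in $S$.

\begin{lemma}\label{lem:poor}
Let $P$ be poor. With high probability and in $\Ot(m+k^{r+1})$ time we can compute, for every $i\in X$, the minimum of $\ham(f(P),T_i)$ over those $f\in\F_r$ that agree with $f_i$ on the heavy values.
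\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cand}(iii), it suffices to handle the set $X'$ of alignments that share one polynomial $f_i=f_0$. Let $W$ be the product of $x-v$ over the heavy values $v$. For $i\in X'$, apply~\eqref{eq:sub} to the points $(P[j],T[i+j])$ with $j\in S$. Let $a_i$ be the number of resulting points with second coordinate zero, and let $a'_i$ be the largest number on a polynomial of degree at most $r-h$. The required minimum is
\[
 \ham(f_0(P),T_i)+a_i-a'_i,
\]
and Lemma~\ref{lem:count} supplies the first term.

Apply Theorem~\ref{thm:structure} to $X'$ with $d=1$ and $c_i=f_0(P)$. For each of the $O(k)$ discarded alignments, compute $a_i$ and $a'_i$ from scratch. As $h\geq1$, this takes $\Ot(k^r)$ time per alignment by Corollary~\ref{cor:fit}.

For all the other alignments, $T_i^*$ is one and the same string. Build the structure of Lemma~\ref{lem:fit} once, with $\rho=r-h$, for the $O(k)$ transformed points of this string on $S$, using multiplicities as weights. Let $H$ be the support of $T-T^*$. The points for alignment $i$ differ from the stored ones only at the positions $j\in S$ with $i+j\in H$. We list these for all $i$ by enumerating $S\times H$. For each $i$, make the corresponding replacements, read off $a'_i$, and undo them. A counter maintains $a_i$. There are $O(k^2)$ replacements in all, each costing $\Ot(k^{r-h})\leq\Ot(k^{r-1})$ time.
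\end{proof}

\subsection{The algorithm}

\begin{algorithm}[ht]
\caption{Solution to \pMis for $r\geq1$.}\label{alg}
\begin{enumerate}
\item If $k>m/(8(r+1)^2)$, use Lemma~\ref{lem:large} and stop.
\item Classify $P$ as rich or poor. Split the alignments into $O(n/m)$ runs of at most $\lfloor m/4\rfloor+1$ consecutive alignments, and perform Steps 3--5 on each run.
\item Find the candidates $X$ and the polynomials $f_i$ by Lemma~\ref{lem:cand}.
\item Compute a distance for each candidate, by Lemma~\ref{lem:count} if $P$ is rich and by Lemma~\ref{lem:poor} if $P$ is poor.
\item Output these distances, capped at $k+1$. Output $k+1$ at all other alignments.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every fixed $r\geq1$ and every $k<m$, \pMis can be solved in $\Ot(n+nk^{r+1}/(m-k))$ time. With high probability the output is correct at every alignment.
\end{theorem}
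\begin{proof}
Consider Algorithm~\ref{alg}. If it stops in Step~1, then $m=O(k)$ and Lemma~\ref{lem:large} gives the bound. Otherwise, with high probability all the preceding lemmas succeed on all runs. Each distance computed in Step~4 is attained by some $f\in\F_r$, so it is at least $\dH(i)$. By Lemma~\ref{lem:cand}(ii), it equals $\dH(i)$ at every occurrence. Hence the output is correct. Each run takes $\Ot(m+k^{r+1})$ time, for a total of $\Ot(n+nk^{r+1}/m)$. We abort if an unlucky random choice causes this bound to be exceeded.
\end{proof}

\section{Normalised $k$-mismatch with wildcards}\label{sec:wild}

By Theorem~\ref{thm:lower}(ii), wildcards conditionally remove the saving of a factor $m-k$, and a simpler algorithm is optimal. In this section $r\geq0$. A position $j$ is \emph{active} at alignment $i$ if neither $P[j]$ nor $T[i+j]$ is a wildcard. The \emph{support} of a polynomial $\Psi(x,y)$ at $i$ is the set of active $j$ with $\Psi(P[j],T[i+j])\neq0$. The next lemma extends the sampling method of~\cite{CEPR} to a test that is chosen after the cross-correlations have been computed.

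\begin{lemma}\label{lem:support}
After $\Ot(nk)$ preprocessing time, with high probability all queries of the following form are answered correctly in $\Ot(k)$ time each. Given $i$ and a polynomial $\Psi$ of degree at most $r+1$ with $O(\log n)$-bit coefficients, return $2k$ distinct positions of its support at $i$, or the whole support if it is smaller.
\end{lemma}
\begin{proof}
For each rate $2^{-a}$ with $1\leq a\leq\lceil\log m\rceil+1$, draw $O(k\log n)$ random sets $J\subseteq[m]$, including each position independently at that rate. For each $J$ and all $i$, compute the sums of $j^cP[j]^\alpha T[i+j]^\beta$ over the active $j\in J$, for $c\leq2$ and $\alpha+\beta\leq2r+2$. Each such family of sums is one cross-correlation, with wildcards contributing zero.

From these a query obtains, in constant time per set, the three numbers
\[
 M_c=\sum_{j\in J\text{ active}}j^c\,\Psi(P[j],T[i+j])^2,\qquad c=0,1,2.
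\]
By the equality case of the Cauchy--Schwarz inequality, $J$ contains exactly one position of the support if and only if $M_0>0$ and $M_1^2=M_0M_2$. That position is $M_1/M_0$.

Let the support have size $s\geq1$, and consider the rate in $(1/4s,1/2s]$. A set drawn at this rate isolates any given position of the support with probability at least $1/8s$. If $s\leq4k$, every position is found with high probability. If $s>4k$, then until $2k$ positions have been found, each set yields a new one with probability at least $1/16$, so $2k$ are found with high probability. Take a union bound over the $n^{O(1)}$ possible queries.
\end{proof}

\begin{theorem}\label{thm:wild}
For every fixed $r\geq0$ and every $k\geq1$, \pWild can be solved in $\Ot(nk^{r+1})$ time. With high probability the output is correct at every alignment.
\end{theorem}
\begin{proof}
At alignment $i$, associate with each active $j$ the point $(P[j],T[i+j]-P[j])$. We want a polynomial $g$ of degree at most $r$ that misses as few of these points as possible.

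A \emph{trial} builds a list of points, initially empty. Let $x_1,\ldots,x_h$ be their first coordinates. While $h\leq r$, query the support of $\prod_{s\leq h}(x-x_s)$. If $2k$ positions are returned, append the point of a uniformly random one; its first coordinate is new. Otherwise we have the whole support $S$, with $|S|<2k$, and we leave the loop.

If the list reaches $r+1$ points, let $g$ be their interpolant. If not, use Corollary~\ref{cor:fit} to find the polynomial $g$ through the listed points that matches the most positions of $S$. In either case, query the support of $y-x-g(x)$. As $2k\geq k+1$, this gives the number of mismatches of $g$, capped at $k+1$. The trial takes $\Ot(k^{r+1})$ time.

Suppose that $i$ is an occurrence, and let $g^*$ be a best polynomial. Of any $2k$ returned positions, at least half are matched by $g^*$. So with probability at least $2^{-(r+1)}$, all listed points lie on $g^*$. If there are $r+1$ of them, then $g=g^*$. Otherwise $g$ and $g^*$ agree at every active position outside $S$, and $g$ does at least as well on $S$. In both cases $g$ is a best polynomial. We output the minimum over $O(\log n)$ trials.
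\end{proof}

\section{Discussion}\label{sec:disc}

Under Hypothesis~\ref{hyp}, Theorems~\ref{thm:lower}, \ref{thm:main} and~\ref{thm:wild} determine the exponent of the normalised $k$-mismatch problem for every fixed degree $r\geq1$, with and without wildcards. For shifts they determine it when wildcards are allowed, and they show that the $O(nm\log m)$ time algorithm of~\cite{MNU} for \sHam is essentially optimal despite the refutation of the \tsum hypothesis.

Several questions are not addressed here. For shifts without wildcards our lower bound is only $n+nk/(m-k)$, and we do not claim that it is tight for all $k$. Our algorithms are randomised, and we do not know whether the same bounds can be achieved deterministically. We have also kept the degree fixed. Growing degrees lead towards function matching, and include the question in~\cite{BCC} of how the cost of the $L_2$ distance depends on $r$. Finally, Theorem~\ref{thm:structure} applies to any low-dimensional linear family of patterns, and it would be interesting to know whether it has an analogue for edit distance.

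\end{document}
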